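# A short proof of the Davenport–Heilbronn theorems with error exponent 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the two-term asymptotic formula for the number of cubic fields with error $O(X^{2/3}\log X)$. This contains the main theorem of Bhargava, Taniguchi and Thorne. The proof uses Poisson summation and the Fourier decay of a curved hypersurface. It needs no Shintani zeta functions, no Landau method and no class field theory. The same argument gives their theorem on 3-torsion in quadratic class groups.

## 1. Introduction

Let $N_3^\pm(X)$ count isomorphism classes of cubic fields with $0<\pm\mathrm{Disc}<X$. Put $C^+=K^+=1$, $C^-=3$ and $K^-=\sqrt3$.

**Theorem 1.** For $X\ge2$,
$$N_3^\pm(X)=\frac{C^\pm}{12\zeta(3)}X+K^\pm\frac{4\zeta(1/3)}{5\Gamma(2/3)^3\zeta(5/3)}X^{5/6}+O(X^{2/3}\log X).$$

**Theorem 2.** Summing over fundamental discriminants $D$,
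$$\sum_{0<\pm D<X}\#\mathrm{Cl}(\mathbb Q(\sqrt D))[3]=\frac{3+C^\pm}{\pi^2}X+K^\pm\frac{8\zeta(1/3)}{5\Gamma(2/3)^3}\prod_p\Big(1-\frac{p^{1/3}+1}{p(p+1)}\Big)X^{5/6}+O_\epsilon(X^{2/3+\epsilon}).$$

### Previous results

The leading terms are due to Davenport and Heilbronn [DH], and the first power savings to Belabas, Bhargava and Pomerance [BBP]. The secondary terms, conjectured by Datskovsky–Wright and Roberts, were proved by Bhargava, Shankar and Tsimerman [BST] and by Taniguchi and Thorne [TT1]. Bhargava, Taniguchi and Thorne [BTT] proved Theorem 2, and Theorem 1 with error $O(X^{2/3}(\log X)^{2.09})$.

A recent preprint of Ahlquist [A2] lowers the exponent in Theorem 1 slightly below $2/3$. It uses the counting theorem of [BTT] together with results on zeros of $L$-functions. The simplest earlier proofs I know of that reach $2/3$ are those of [BTT].

### What is new

The contribution is a simpler proof. The smaller power of $\log X$ is a by-product. The substantial inputs of [BTT] are replaced as follows.

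| Input in [BTT] | Replacement |
|---|---|
| Continuation, functional equation and residues of Shintani zeta functions with congruence conditions [Sh, DW, TT2] | One absolutely convergent unfolding (§4, Steps 3–4) |
| The uniform Landau method, with Bessel functions and finite differences [LDTT] | Comparison of a monotone sum with an integral (§4, Steps 1–2) |
| Uniformity estimates from class field theory and counts of orders [BBP] | The nonempty fibres of a homomorphism have equal size (§5) |
| For Theorem 2, Fourier transforms modulo $p^2$ [TT2] | Fourier transforms of subspaces modulo $p$ (§7) |

No result of [BTT] is used. I do not treat its refinements with local specifications.

Several ideas are borrowed.

- The switching argument in §3 and the averaging over fundamental domains are as in [BST]. The sieve is also rewritten in terms of $\eta_p-1$ in [A2].
- That degenerate frequencies produce the main terms is Shintani's insight [Sh]. An earlier simplification of the residue calculation is due to Kogiso [K].
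- The use of smoothing and curvature follows Hlawka [Hl]. Over function fields, Ahlquist [A1] also avoids Shintani zeta functions.
- The transform of $\eta_p$ is due to Mori [M], and its computation by subspaces to [TT3].
- The relation between cubic forms and quadratic ideals in §5 goes back to Eisenstein; see [N, B].

### Facts assumed

Let $V$ be the space of real forms $x=(a,b,c,d)=au^3+bu^2v+cuv^2+dv^3$, and let $L$ be the lattice of integral forms. The discriminant is
$$D(x)=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd,$$
and $\mathrm{GL}_2$ acts by $(gx)(u,v)=x((u,v)g)/\det g$. Apart from elementary material, we use three classical facts.

**(F1)** (Levi, Delone–Faddeev, Davenport–Heilbronn; see [BST, §§2–3].) The $\mathrm{GL}_2(\mathbb Z)$-classes in $L$ correspond bijectively to isomorphism classes of cubic rings. Discriminants agree, and stabilizers are automorphism groups. The ring of $x$ is nonmaximal at $p$ exactly when $p\mid x$, or $x$ is equivalent to a form with $p^2\mid a$ and $p\mid b$.

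**(F2)** ([St, Ch. VIII, §3].) A smooth compactly supported measure on a hypersurface in $\mathbb R^4$ with nowhere vanishing Gaussian curvature has Fourier transform $O(|y|^{-3/2})$.

**(F3)** (Hasse; see [DH] and [BST, §8.1].) A cubic field has fundamental discriminant exactly when its form has a triple root modulo no prime. For fundamental $D$, there are $(\#\mathrm{Cl}(\mathbb Q(\sqrt D))[3]-1)/2$ cubic fields of discriminant $D$.

Fact (F3) is used only to translate Theorem 2 into a count of forms.

## 2. Notation

Put $G=\mathrm{SL}_2(\mathbb R)$ and $\Lambda=\mathrm{SL}_2(\mathbb Z)$. Fix a sign, let $V^\pm=\{\pm D>0\}$, and put $\nu=3$ for $+$ and $\nu=1$ for $-$. A form in $V^\pm$ has $\nu$ real roots. The group $G$ is transitive on each level set of $D$ in $V^\pm$, with stabilizers of order $\nu$.

The symbol $\sum'$ denotes a sum over $\mathrm{GL}_2(\mathbb Z)$-classes in $L\cap V^\pm$, weighted by $1/|\mathrm{Stab}(x)|$. Put
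$$N(Y;f)={\sum_{Y\le|D(x)|<2Y}}'f(x).$$

Let $L^*$ be the lattice of forms $y=y_0u^3+3y_1u^2v+3y_2uv^2+y_3v^3$ with $y_i\in\mathbb Z$. It is dual to $L$ under the $G$-invariant pairing
$$[x,y]=ay_3-by_2+cy_1-dy_0.$$
Write $\mathrm{ct}(x)=\gcd(a,b,c,d)$ and $\mathrm{ct}^*(y)=\gcd(y_0,\dots,y_3)$.

Let $\eta_p(x)$ be the number of roots of $x$ in $\mathbb P^1(\mathbb F_p)$, and let $\lambda_p=\eta_p-1$. Let $\tau_p$ be the indicator of having a triple root modulo $p$. If $p\mid x$, every point counts as a root of infinite multiplicity. For squarefree $q$, define $\eta_q,\lambda_q,\tau_q$ as products over $p\mid q$.

Finally, put $w(q)=\prod_{p\mid q}(2+Cp^{-1/3})$ for squarefree $q$, where the absolute constant $C$ may increase from line to line. Since $w(q)=\sum_{ef=q}2^{\omega(e)}C^{\omega(f)}f^{-1/3}$,
$$\sum_{q\le Q}w(q)\ll Q\log 2Q\qquad(Q\ge1).\tag{1}$$

## 3. The sieve

**Lemma 3.** Let $1_{\max}$ be the indicator of forms corresponding to maximal rings. Then
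$$N(X;1_{\max})=\sum_{e,q\ge1}\mu(e)\mu(q)\,N\big(X/(eq)^2;\lambda_q\big).$$

*Proof.* Call $P\in\mathbb P^1(\mathbb F_p)$ *special* for $x$ if $p^2\mid a$ and $p\mid b$ after $P$ is moved to $(1:0)$ by $\mathrm{GL}_2(\mathbb Z)$. This does not depend on the matrix used. Let $s_p(x)$ count the special points.

If $p\nmid x$, there is at most one multiple root, so $s_p(x)$ is the indicator of nonmaximality at $p$. If $p\mid x$, then $s_p(x)=\eta_p(x/p)$. Hence the indicator of maximality at $p$ is
$$1_{\max,p}(x)=1-s_p(x)+1_{p\mid x}\,\lambda_p(x/p).$$

The matrix $\mathrm{diag}(1/p,1)$ acts by
$$(p^2a,pb,c,d)\longmapsto(a,b,c,pd).\tag{2}$$
It divides $D$ by $p^2$. It also conjugates the stabilizer in $\mathrm{GL}_2(\mathbb Z)$ of $(1:0)\in\mathbb P^1(\mathbb F_p)$ to that of $(0:1)$. So it gives a stabilizer-preserving bijection from classes of pairs (form, special point) to classes of pairs (form, root).

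For bookkeeping, use the formal series $\xi(f)=\sum' f(x)|D(x)|^{-s}$. Let $\Psi$ be a $\mathrm{GL}_2(\mathbb Z/n\mathbb Z)$-invariant function on $L/nL$, where $p\nmid n$. It is unchanged by (2) and by scaling by $p$. The bijection gives $\xi(s_p\Psi)=p^{-2s}\xi(\eta_p\Psi)$, and therefore
$$\begin{aligned}\xi(1_{\max,p}\Psi)&=\xi(\Psi)-p^{-2s}\xi((1+\lambda_p)\Psi)+p^{-4s}\xi(\lambda_p\Psi)\\&=(1-p^{-2s})\big(\xi(\Psi)-p^{-2s}\xi(\lambda_p\Psi)\big).\end{aligned}$$
Apply this for each $p\le\sqrt{2X}$ and compare coefficients. Larger primes affect neither side of the lemma. ∎

## 4. Counting forms with a periodic weight

A *weight* of squarefree level $m$ is a product $\Phi=\prod_{p\mid m}\Phi_p$ of real $\mathrm{GL}_2(\mathbb F_p)$-invariant functions on $L/pL$. For $y\in L^*$ put
$$\widehat\Phi(y)=m^{-4}\sum_{x\in L/mL}\Phi(x)e^{2\pi i[x,y]/m}.$$
By the Chinese remainder theorem and invariance under scalars, $\widehat\Phi=\prod\widehat{\Phi_p}$.

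Let $\Phi^{(2)}(a,b)$ be the mean of $\Phi$ over $c,d$, and let $\Phi^{(1)}(a)$ be its mean over $b,c,d$. Define three linear functionals:
$$\mathcal A=\widehat\Phi(0),\qquad \mathcal B=\frac1{\zeta(2)}\sum_{b\ge1}\frac{\Phi^{(2)}(0,b)}{b^2},\qquad \mathcal C=\Big[\frac1{\zeta(s)}\sum_{a\ge1}\frac{\Phi^{(1)}(a)}{a^s}\Big]_{s=1/3}.$$
Each is a finite product over $p\mid m$. The factors of $\mathcal B$ and $\mathcal C$ are, respectively,
$$(1-p^{-2})\Phi_p^{(2)}(0,1)+p^{-2}\Phi_p^{(2)}(0,0),\qquad(1-p^{-1/3})\Phi_p^{(1)}(1)+p^{-1/3}\Phi_p^{(1)}(0).$$
Set
$$\alpha=\frac{\zeta(2)}{4\nu},\qquad\beta=\frac{\zeta(2)}4,\qquad\gamma=\frac{\pi^2\zeta(1/3)}{3\sqrt{3\nu}\,\Gamma(2/3)^3},$$
$$M(Y;\Phi)=\int_Y^{2Y}(\alpha\mathcal A+\beta\mathcal B+\gamma\mathcal Cz^{-1/6})\,dz,\qquad E(Y;\Phi)=N(Y;\Phi)-M(Y;\Phi).$$

**Proposition 4.** Let $\Phi\ge0$ be a weight of level $m$. Suppose that $\rho>0$ satisfies
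$$\sum_{\substack{y\in\Lambda\backslash L^*\\0<|D(y)|\le Z}}|\widehat\Phi(y)|\le\rho\,\frac Z{m^4}\qquad\text{for all }Z>0.\tag{3}$$
If $S\ge\rho$ and $S\ge(\mathcal A+\mathcal B)Y+\mathcal CY^{5/6}$, then $E(Y;\Phi)\ll S^{3/5}\rho^{2/5}$, with an absolute implied constant.

### Setup

Write $g=k_\theta a_tn_r$, where $k_\theta$ is a rotation, $a_t=\mathrm{diag}(t,1/t)$, and $n_rx=x(u+rv,v)$. Thus
$$a_tx=(t^3a,\,tb,\,c/t,\,d/t^3),\qquad n_rx=(a,\,b+3ar,\,\dots).$$
Use the Haar measure $dg=t^{-3}\,d\theta\,dt\,dr$, with $0\le\theta<2\pi$. Then $\mathrm{vol}(G/\Lambda)=\zeta(2)$.

Take the base point $x_0=u^3+c_0uv^2$, with $c_0=-3$ for $+$ and $c_0=1$ for $-$. It satisfies
$$|D(x_0)|=4\nu^3,\qquad x_0(\cos\theta,\sin\theta)=\cos\nu\theta.$$
The map $(s,g)\mapsto sgx_0$, for $s>0$, covers $V^\pm$ exactly $\nu$ times. Its Jacobian at the identity is the absolute determinant of
$$x_0,\quad(u\partial_u-v\partial_v)x_0,\quad v\partial_ux_0,\quad u\partial_vx_0,$$
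which is $8|c_0|^3=2|D(x_0)|$. By invariance and homogeneity, $dx=2z\,\frac{ds}s\,dg=\frac12\,dz\,dg$, where $z=|D(x)|$. So if $x_z$ has discriminant $\pm z$,
$$\int_{V^\pm}f(x)\,dx=\frac1{2\nu}\int_0^\infty\!\!\int_Gf(gx_z)\,dg\,dz.\tag{4}$$

Fix a smooth, compactly supported, rotation-invariant function $\phi\ge0$ on $\{D=\pm1\}$, normalized by $\int_G\phi(gx)\,dg=1$. Extend it to be homogeneous of degree $0$ on $V^\pm$ and zero elsewhere.

Let $0<\delta\le1$. Let $\psi$ be a smooth majorant or minorant of $1_{[1,2)}$, with values in $[0,1]$ and support in $[1/2,3]$, such that
$$\|\psi-1_{[1,2)}\|_1\ll\delta,\qquad\|\psi^{(j)}\|_1\ll\delta^{1-j}\quad(j=1,2,3).$$
Both kinds are obtained by mollifying an interval at scale $\delta$. Put
$$F(x)=\phi(x)\psi(|D(x)|/Y),\qquad\widehat F(y)=\int_VF(x)e^{-2\pi i[x,y]}dx.$$
Then $F\in C_c^\infty(V^\pm)$. Unfolding and Poisson summation give
$$2{\sum_x}'\Phi(x)\psi\Big(\frac{|D(x)|}Y\Big)=\int_{G/\Lambda}\sum_{x\in L}\Phi(x)F(gx)\,dg=\int_{G/\Lambda}\sum_{y\in L^*}\widehat\Phi(y)\widehat F(gy/m)\,dg.\tag{5}$$
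The factor $2$ is the index of $\Lambda$ in $\mathrm{GL}_2(\mathbb Z)$. The frequencies with $D(y)\ne0$ will give the error, and those with $D(y)=0$ will give the main terms exactly.

### Proof of Proposition 4

**Step 1: Fourier decay.** At $(1,0,0,1)$, the matrix $D''$ of second derivatives has the two blocks
$$\begin{pmatrix}-54&-108\\-108&-54\end{pmatrix},\qquad\begin{pmatrix}0&18\\18&0\end{pmatrix}.$$
Since $\mathrm{GL}_2(\mathbb C)$ is transitive on $\{D\neq0\}$, the matrix $D''$ is nonsingular throughout that set.

Euler's identities $D''x=3\nabla D$ and $x^{T}D''x=12D$ show that the tangent space to $\{D=\pm1\}$ at $x$ is the $D''$-orthogonal complement of the nonisotropic vector $x$. So $D''$ is nondegenerate on it, which means that the Gaussian curvature is nonzero.

Take $Y=1$ for the moment. A derivative of $F$ of order $j$ is a sum of terms $f(x)\psi^{(i)}(|D(x)|)$, with $i\le j$ and with $f$ a fixed smooth homogeneous function supported where $\phi$ is. Apply (F2) on each level set of $D$. This is uniform, because the relevant level sets are bounded dilates of one another. We obtain $|y|^j\widehat F(y)\ll\delta^{1-j}|y|^{-3/2}$ for $j=1,3$.

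Rescaling gives, for every $Y$,
$$\widehat F(y)\ll Y\,\Omega(Y^{1/4}y),\qquad\Omega(y)=\min\big(|y|^{-5/2},\,\delta^{-2}|y|^{-9/2}\big).$$
Note that $\int_V\Omega\ll\delta^{-3/2}$.

**Step 2: frequencies with $D(y)\ne0$.** Treat each sign of $D(y)$ separately, and write $\int_G\Omega(gy)\,dg=h(|D(y)|)$. Since $\Omega$ decreases along rays, $h$ is nonincreasing. By (4), $\int_0^\infty h\ll\delta^{-3/2}$.

Unfolding and then summing by parts with (3), we see that these frequencies contribute to (5) at most a constant times
$$\sum_{y\bmod\Lambda}|\widehat\Phi(y)|\,Y\,h\big(Y|D(y)|/m^4\big)\le\rho\int_0^\infty h(z)\,dz\ll\rho\,\delta^{-3/2}.$$

**Step 3: frequencies with $D(y)=0$.** The zero frequency contributes $\zeta(2)\mathcal A\int F$.

Every other such $y$ has a unique multiple root, and that root is rational. Let $W=\{y_0=y_1=0\}$ and $\Lambda_\infty=\{\pm n_r:r\in\mathbb Z\}$. Then $y$ lies in exactly one of the translates of $W$ indexed by $\Lambda/\Lambda_\infty$. So these frequencies contribute
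$$\int_{G/\Lambda_\infty}P(g)\,dg=\pi\int_0^\infty\!\!\int_0^1P(a_tn_r)\,dr\,\frac{dt}{t^3},\qquad P(g)=\sum_{0\ne y\in L^*\cap W}\widehat\Phi(y)\widehat F(gy/m),\tag{6}$$
provided that $P$ is absolutely integrable.

Put $F_2(a,b)=\iint F\,dc\,dd$ and $F_1(a)=\int F_2\,db$. Poisson summation in $(a,b)$ gives
$$P(a_tn_r)=t^4\sum_{a,b\in\mathbb Z}\Phi^{(2)}(a,b)\,F_2\big(t^3a,\,t(b+3ar)\big)-\mathcal A\int F.\tag{7}$$
Now $F_2$ has compact support, and $F_2(0,0)=0$ because $D(0,0,c,d)=0$. So the sum in (7) vanishes for large $t$, and $P$ is constant there. For $t\le1$, $0\le r\le1$ and $y\in W$, we have $|a_tn_ry|\gg|y|/t$. Hence $P=O_{F,\Phi}(t^3)$ there, by the rapid decay of $\widehat F$. This proves absolute integrability.

For $a\ne0$, invariance under $n_1$ shows that $\Phi^{(2)}(a,b)$ has period $3a$ in $b$. Therefore
$$\int_0^1\sum_b\Phi^{(2)}(a,b)F_2\big(t^3a,t(b+3ar)\big)\,dr=t^{-1}\Phi^{(1)}(a)F_1(t^3a).$$
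Thus (6) equals
$$\pi\int_0^\infty t\sum_{b\ne0}\Phi^{(2)}(0,b)F_2(0,tb)\,dt+\pi\int_0^\infty\Theta(t^3)\,dt,$$
where
$$\Theta(z)=\sum_{a\ne0}\Phi^{(1)}(a)F_1(za)-\frac{\mathcal A}z\int F.$$

The first integral is evaluated term by term. For the second we use Müntz's formula:
$$\int_0^\infty\Theta(z)z^{s-1}dz=\Big(\sum_{a\ge1}\frac{\Phi^{(1)}(a)}{a^s}\Big)\int_{\mathbb R}F_1(a)|a|^{s-1}da\qquad(0<\Re s<1).$$
Here the series, which is $\zeta(s)$ times a finite product, is continued analytically.

To prove the formula, note that it holds termwise for $\Re s>1$ if the subtracted term in $\Theta$ is omitted. Subtract that term on $(0,1]$ only, and add back $\mathcal A(s-1)^{-1}\int F$. Poisson summation shows that $\Theta$ is bounded near $0$, so this continues the identity to $\Re s>0$. For $\Re s<1$, use $(s-1)^{-1}=-\int_1^\infty z^{s-2}dz$.

Taking $s=1/3$, we find that the frequencies with $D(y)=0$ contribute exactly
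$$\zeta(2)\mathcal A\int F+\pi\zeta(2)\mathcal B\int_{\mathbb R}|b|F_2(0,b)\,db+\frac\pi3\zeta(1/3)\,\mathcal C\int_V|a|^{-2/3}F(x)\,dx.\tag{8}$$

**Step 4: the constants.** The map $(\theta,b,c,d)\mapsto k_\theta(0,b,c,d)$ has Jacobian $|b|$. It covers $V^\pm$ exactly $2\nu$ times, once for each zero of a form on the unit circle. Since $F$ is rotation invariant,
$$\int|b|F_2(0,b)\,db=\frac\nu\pi\int F.$$

In the last integral of (8), we may replace $|a|^{-2/3}$ by its rotational average
$$\frac1{2\pi}\int_0^{2\pi}|x(\cos\theta,\sin\theta)|^{-2/3}d\theta=\frac1\pi\,\mathrm{Area}\{(u,v):|x(u,v)|\le1\}.$$
This is $G$-invariant and homogeneous of degree $-2/3$, so it is a constant times $|D(x)|^{-1/6}$. Evaluating at $x_0$ and using the duplication and reflection formulas, we find that the constant is
$$(4\nu^3)^{1/6}\,\frac{\Gamma(1/6)\Gamma(1/2)}{\pi\,\Gamma(2/3)}=\frac{4\pi\sqrt\nu}{\sqrt3\,\Gamma(2/3)^3}.$$

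Insert these values in (8) and apply (4). Equation (5) becomes
$${\sum_x}'\Phi(x)\psi\Big(\frac{|D(x)|}Y\Big)=\int_0^\infty\psi\Big(\frac zY\Big)(\alpha\mathcal A+\beta\mathcal B+\gamma\mathcal Cz^{-1/6})\,dz+O(\rho\delta^{-3/2}).$$
Since $\Phi\ge0$, the majorant and the minorant together give $E(Y;\Phi)\ll\delta S+\rho\delta^{-3/2}$. Take $\delta=(\rho/S)^{2/5}$. ∎

## 5. Forms with a triple root

We first recover Davenport's bound.

**Lemma 5.** The number of classes in $L$ with $0<|D|\le Z$ is $O(Z)$.

*Proof.* Use the first equality of (5), with $\Phi=1$, a fixed majorant $\psi$, and $Y=R^4\ge1$. A fundamental domain for $G/\Lambda$ lies in the region $t\ge1/2$, $|r|\le1/2$, where $ga_t^{-1}$ is bounded.

There, $F(gx)\neq0$ forces $|a_tx|\ll R$ and $(a,b)\ne(0,0)$, and hence $t\ll R$. The number of such $x$ is
$$\ll(1+R/t^3)(R/t)(Rt)(Rt^3)=R^4+R^3t^3.$$
Integration against $t^{-3}dt$ gives $O(R^4)$. Now sum dyadically. ∎

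The Hessian of $y\in L^*$ is the covariant
$$H_y=(y_1^2-y_0y_2)u^2+(y_1y_2-y_0y_3)uv+(y_2^2-y_1y_3)v^2.$$
Its discriminant is $-D(y)/27$.

**Lemma 6.** For squarefree $q$ and $Z>0$,
$$\sum_{\substack{y\in\Lambda\backslash L^*,\ q\mid H_y\\0<|D(y)|\le Z}}\mathrm{ct}^*(y)\ll\frac{w(q)Z}{q^2},\qquad\qquad{\sum_{|D(x)|\le Z}}'\mathrm{ct}(x)\tau_q(x)\ll\frac{w(q)Z}{q^2}.$$

*Proof.* The second bound follows from the first by taking $y=3x$. Indeed, $\mathrm{ct}(x)\le\mathrm{ct}^*(3x)$. Also $\tau_p(x)=1$ implies $p\mid H_{3x}$, as one sees by moving the triple root to $(1:0)$.

Say that $y$ has *type* $(\Delta,n)$ if $H_y$ is $n\geq1$ times a primitive form of discriminant $\Delta\ne0$. Let $h(\Delta,n)$ count the $\mathrm{GL}_2(\mathbb Z)$-classes of this type. Let $\mathcal O$ be the quadratic ring of discriminant $\Delta$, and let $r_\Delta(n)$ count its ideals of index $n$. We claim that
$$h(\Delta,n)\le2\,r_\Delta(n)\,h(\Delta,1).\tag{9}$$

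Put $K=\mathcal O\otimes\mathbb Q$, allowing $K=\mathbb Q\times\mathbb Q$. For a lattice $I\subset K$, let $\ell(u,v)$ be a linear form whose coefficients are a basis of $I$. Recall that $I$ is an invertible fractional $\mathcal O$-ideal exactly when the primitive form proportional to $\mathrm N(\ell)$ has discriminant $\Delta$. That form is then $\pm\mathrm N(\ell)/\mathrm N(I)$. The usual proof covers the split case too: scale so that $I=\mathbb Z+\mathbb Z\omega$, where $\omega$ has primitive integral characteristic polynomial with leading coefficient $A$, and note that $I\bar I=A^{-1}\mathbb Z[A\omega]$.

Let $\mathcal G$ be the group of pairs $(I,\varpi)$, with $I$ an invertible fractional $\mathcal O$-ideal and $\varpi\in K^\times$, modulo the pairs $(z\mathcal O,z^{-3})$ for $z\in K^\times$. An element of $\mathcal G$ determines the class of the rational form
$$y=\mathrm{Tr}\big(\varpi\ell^3/\sqrt\Delta\big).$$
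The trace dual of $\mathcal O$ is $\mathcal O/\sqrt\Delta$, so $y\in L^*$ exactly when $\varpi I^3\subset\mathcal O$. Direct expansion gives
$$H_{c_1\ell_1^3+c_2\ell_2^3}=-c_1c_2\det(\ell_1,\ell_2)^2\,\ell_1\ell_2.\tag{10}$$
As $\det(\ell,\bar\ell)^2=\Delta\,\mathrm N(I)^2$, it follows that
$$H_y=\pm\mathrm N(\varpi I^3)\cdot\mathrm N(\ell)/\mathrm N(I).$$
So when $\varpi I^3\subset\mathcal O$, the form $y$ has type $(\Delta,\mathrm N(\varpi I^3))$.

Conversely, let $y$ have type $(\Delta,n)$, and let $\ell_1,\ell_2$ be the linear factors of $H_y$. In the coordinates $\ell_1,\ell_2$ we have $y_1^2=y_0y_2$, $y_2^2=y_1y_3$ and $y_1y_2\ne y_0y_3$. These force $y_1=y_2=0$, so $y=c_1\ell_1^3+c_2\ell_2^3$.

By (10), the two summands are unique up to order. They are conjugate over $\mathbb Q(\sqrt\Delta)$, or both rational if $\Delta$ is a square. Hence $y=\mathrm{Tr}(\varpi\ell^3/\sqrt\Delta)$, where $(\ell,\varpi)$ is unique up to scaling and the order of the summands. Since $\mathrm N(\ell)$ is proportional to $H_y$, the coefficients of $\ell$ span an invertible $\mathcal O$-ideal. Thus each class of type $(\Delta,n)$ comes from one or two elements of $\mathcal G$.

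Now $(I,\varpi)\mapsto\varpi I^3$ is a homomorphism from $\mathcal G$ to the group of invertible fractional ideals. Its kernel gives the classes of type $(\Delta,1)$, so it has at most $2h(\Delta,1)$ elements. The same bound then holds for every fibre. This proves (9).

The function $r_\Delta$ is multiplicative. An ideal of index $p^k$, with $k\geq1$, lies in one of at most two maximal ideals above $p$, hence in one of at most two fixed subgroups of index $p$. A lattice of rank two has $\sigma(j)=\sum_{i\mid j}i$ subgroups of index $j$. So $r_\Delta(n)\le r(n)$, where $r$ is multiplicative and $r(p^k)=2\sigma(p^{k-1})$. Moreover,
$$\sum_{k\ge1}\frac{r(p^k)}{p^{2k}}=\frac{2+O(1/p)}{p^2}.$$
By (9) and Lemma 5, the number of classes with $q\mid H_y$ and $0<|D(y)|\le Z$ is therefore
$$\ll\sum_{q\mid n}r(n)\sum_{27|\Delta|\le Z/n^2}h(\Delta,1)\ll Z\sum_{q\mid n}\frac{r(n)}{n^2}\ll\frac{w(q)Z}{q^2}.$$

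To include the content, write $y=ey'$ with $e=\mathrm{ct}^*(y)$, and put $f=(e,q)$. Then $q/f$ divides $H_{y'}$. So the first sum in the lemma is
$$\ll\sum_{f\mid q}\ \sum_{e:\,f\mid e}e\cdot\frac Z{e^4}\cdot\frac{w(q/f)}{(q/f)^2}\ll\frac Z{q^2}\prod_{p\mid q}\Big(w(p)+\frac1p\Big).$$
Enlarging the constant in $w$ finishes the proof. ∎

## 6. Proof of Theorem 1

Fix $a$ and $b$. Each of the $p$ points $(r:1)$ is a root for a proportion $1/p$ of the pairs $(c,d)$, and $(1:0)$ is a root exactly when $p\mid a$. Hence $\eta_p^{(2)}(a,b)=1+1_{p\mid a}$, and
$$(\mathcal A,\mathcal B,\mathcal C)(\eta_p)=(1+p^{-1},\,2,\,1+p^{-1/3}),\qquad(\mathcal A,\mathcal B,\mathcal C)(\lambda_q)=(q^{-1},\,1,\,q^{-1/3}).\tag{11}$$

The function $\eta_p$ is the sum of the indicators of the $p+1$ hyperplanes $x(r,s)=0$, for $(r:s)\in\mathbb P^1(\mathbb F_p)$. Since $x(r,s)=[x,(rv-su)^3]$, their annihilators are the lines spanned by the cubes $(rv-su)^3$ in $L^*/pL^*$. These lines are distinct, and the Hessian vanishes on them. Consequently
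$$0\le\widehat{\eta_q}(y)\le\frac1q\prod_{p\mid q}\Big(1+\frac1p\Big)\,\mathrm{ct}^*(y)\,1_{q\mid H_y}.\tag{12}$$

By Lemma 6, condition (3) holds for $\eta_q$ with $\rho\asymp w(q)q$. For $Y\ge q$ we may take $S\asymp w(q)Y$ in Proposition 4, which gives $E(Y;\eta_q)\ll w(q)Y^{3/5}q^{2/5}$. Since $\lambda_q=\sum_{f\mid q}\mu(q/f)\eta_f$, enlarging the constant in $w$ yields
$$E(Y;\lambda_q)\ll w(q)\,Y^{3/5}q^{2/5}\qquad(Y\ge q).$$
Also $|\lambda_q(x)|\le2^{\omega(q)}\mathrm{ct}(x)$. So Lemma 6 with modulus $1$, together with (11), gives
$$E(Y;\lambda_q)\ll w(q)Y+q^{-1/3}Y^{5/6}\qquad(Y>0).$$

Take $Y=X/q^2$ and sum over squarefree $q$. By (1), for every $X>0$,
$$\sum_q|E(X/q^2;\lambda_q)|\ll X^{3/5}\sum_{q\le X^{1/3}}\frac{w(q)}{q^{4/5}}+\sum_{q>X^{1/3}}\frac{w(q)X+X^{5/6}}{q^2}\ll X^{2/3}\log(2+X).$$
Replacing $X$ by $X/e^2$ and summing over $e$ preserves this bound, because $\sum e^{-4/3}$ converges. Lemma 3 and (11) now give
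$$N(X;1_{\max})=\int_X^{2X}\Big(\frac\alpha{\zeta(2)\zeta(3)}+\frac\beta{\zeta(2)^2}+\frac{\gamma\,z^{-1/6}}{\zeta(2)\zeta(5/3)}\Big)dz+O\big(X^{2/3}\log(2+X)\big).$$

Sum this with $X/2,X/4,\dots$ in place of $X$, noting that $C^\pm=3/\nu$ and $K^\pm=\sqrt{3/\nu}$. The weighted number of maximal cubic rings with $0<\pm D<X$ is
$$\frac{C^\pm}{12\zeta(3)}X+\frac3{2\pi^2}X+K^\pm\frac{4\zeta(1/3)}{5\Gamma(2/3)^3\zeta(5/3)}X^{5/6}+O(X^{2/3}\log X).$$

Apart from $\mathbb Z^3$, the maximal rings that are not domains correspond to quadratic fields and have weight $1/2$. The elementary count of fundamental discriminants of each sign is $3X/\pi^2+O(X^{1/2})$. So these rings account for the second term.

Noncyclic cubic fields have weight $1$. The cyclic ones number $O(X^{1/2})$. Indeed, all subgroups of order $3$ in $\mathrm{GL}_2(\mathbb Z)$ are conjugate, so the form of a cyclic field can be taken to be fixed by $(u,v)\mapsto(-v,u-v)$. It is then $(a,b,-b-3a,a)$, of discriminant $(9a^2+3ab+b^2)^2$. Theorem 1 follows. ∎

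## 7. Proof of Theorem 2

Call $x$ *good at $p$* if it is maximal at $p$ and has no triple root modulo $p$. Call it *good* if this holds for every $p$. By (F3), the good classes of fundamental discriminant $D$ have total weight $\frac12\#\mathrm{Cl}(\mathbb Q(\sqrt D))[3]$. This includes the weight $1/2$ of the reducible class. The only other good class is that of $\mathbb Z^3$.

**The sieve.** Let $\kappa_p(x)$ count the multiple roots of $x$ in $\mathbb P^1(\mathbb F_p)$, and extend it multiplicatively to squarefree indices. The indicator of being good at $p$ is $1-\tau_p-s_p'$, where $s_p'$ counts special points of multiplicity exactly two.

In (2), this last condition says $p\nmid c$. So these points correspond to simple roots, which are counted by $\eta_p-\kappa_p$. The proof of Lemma 3 therefore gives
$$N(X;1_{\rm good})=\sum_{jkl\ \text{squarefree}}\mu(j)\mu(l)\,N\big(X/(jk)^2;\ \eta_j\kappa_k\tau_l\big).\tag{13}$$

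**Main terms.** Counting as in §6 gives
$$\kappa_p^{(2)}(a,b)=p^{-1}+1_{p\mid a,\,p\mid b},\qquad\tau_p^{(1)}(a)=p^{-2},\qquad\tau_p^{(2)}(0,b)=p^{-1}1_{p\mid b}.$$
Hence
$$(\mathcal A,\mathcal B,\mathcal C)(\kappa_p)=(p^{-1}+p^{-2},\ p^{-1}+p^{-2},\ p^{-1}+p^{-4/3}),$$
$$(\mathcal A,\mathcal B,\mathcal C)(\tau_p)=(p^{-2},\ p^{-3},\ p^{-2}).$$

Replacing $N$ by $M$ in (13) produces three absolutely convergent Euler products. Their factors are obtained by applying $\mathcal A$ and $\mathcal B$ to $1-\tau_p-p^{-2}(\eta_p-\kappa_p)$, and $\mathcal C$ to $1-\tau_p-p^{-5/3}(\eta_p-\kappa_p)$. They are
$$(1-p^{-2})^2,\qquad(1-p^{-2})^2,\qquad(1-p^{-2})\Big(1-\frac{p^{1/3}+1}{p(p+1)}\Big).$$
After summing dyadically and multiplying by $2$, these give the main terms of Theorem 2. It remains to show that, for $X\geq1$, the total error in (13) is $O(X^{2/3+\epsilon})$.

**Fourier transforms.** For $p\ne3$ we have $L^*/pL^*=L/pL$. For $i=1,2,3$, the forms vanishing to order at least $i$ at a given point make up a subspace of codimension $i$. Its annihilator consists of the forms vanishing there to order at least $4-i$.

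The function $\kappa_p$ is the sum of the indicators of these subspaces for $i=2$, and $\tau_p+p\,1_{p\mid x}$ is the sum for $i=3$. Hence
$$\widehat{\kappa_p}=p^{-2}\kappa_p,\qquad\widehat{\tau_p}=p^{-3}\lambda_p.$$

Let $\Phi=\eta_j\kappa_k\tau_l$, of level $m=jkl$. The prime $3$ affects only constants, so these formulas and (12) give
$$\widehat\Phi(y)\ll m^\epsilon j^{-1}k^{-2}l^{-3}\,\mathrm{ct}^*(y)\,1_{j\mid H_y}.$$
By Lemma 6, condition (3) holds with $\rho\asymp m^\epsilon jk^2l$. Put
$$Y=\frac X{j^2k^2},\qquad U=\frac X{j^2k^3l^2},\qquad T=j^3k^5l^3.$$
The local values above show that $(\mathcal A+\mathcal B)Y+\mathcal CY^{5/6}\ll m^\epsilon(U+U^{5/6})$.

**Terms with $T\le X$.** Here $U\ge jk^2l$, so Proposition 4 gives
$$E(Y;\Phi)\ll m^\epsilon U^{3/5}(jk^2l)^{2/5}\le m^\epsilon U^{2/3}(jk^2l)^{1/3}=\frac{m^\epsilon X^{2/3}}{jk^{4/3}l}.$$
The sum of these errors is $O(X^{2/3+2\epsilon})$.

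**Terms with $T>X$.** We bound $M$ and $N$ separately. For small $\epsilon$,
$$M(Y;\Phi)\ll m^\epsilon\Big(U(T/X)^{1/3-\epsilon}+U^{5/6}(T/X)^{1/6}\Big)=m^\epsilon\Big(\frac{X^{2/3+\epsilon}}{T^\epsilon jk^{4/3}l}+\frac{X^{2/3}}{(jl)^{7/6}k^{5/3}}\Big).$$
This sums to $O(X^{2/3+\epsilon})$.

For $N$, note that $\Phi(x)\le3^{\omega(jk)}\mathrm{ct}(x)\tau_l(x)$, and that $\Phi(x)=0$ unless $kl\mid D(x)$. In particular, only $j,k,l\le2X$ occur, and each $x$ occurs for $O(X^\epsilon)$ values of $k$.

Fix $j$ and $l$, and sum over $k\in[Q,2Q)$. The condition $T>X$ forces $jl\gg X^{1/3}Q^{-5/3}$. So the second bound of Lemma 6 shows that this sum is
$$\ll\frac{X^{1+3\epsilon}}{(jQl)^2}\ll\frac{X^{2/3+3\epsilon}}{jl\,Q^{1/3}}.$$
Summing over $j,l\le2X$ and dyadic $Q$ gives $O(X^{2/3+4\epsilon})$. Since $\epsilon$ is arbitrary, Theorem 2 follows. ∎
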